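\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}\newcommand{\bE}{\mathbf E}\newcommand{\hE}{\hat{\mathbf E}}
\newcommand{\be}{\mathbf e}\newcommand{\bb}{\mathbf b}\newcommand{\bp}{\mathbf p}
\newcommand{\mm}{\mathbf m}\newcommand{\bM}{\mathbf M}\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}\newcommand{\bv}{\mathbf v}\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cY}{\mathcal Y}
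\newcommand{\cZ}{\mathcal Z}\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\D}{\mathsf D}\newcommand{\Div}{\mathsf{Div}\,}\newcommand{\Curl}{\mathsf{Curl}\,}
\newcommand{\dv}{\operatorname{div}}\newcommand{\kk}{\langle k\rangle}

\begin{document}
\title{Three-dimensional Child--Langmuir flows between curved electrodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study space-charge-limited flows, that is, steady solutions of the pressureless Euler--Poisson system whose velocity and electric field vanish on an emitting surface. Such flows are constructed in three dimensions without symmetry. We solve the diode problem for a smooth closed cathode of any shape and a narrow gap of any profile. We also solve the free boundary problem for a thin ion sheath around a smooth closed wall of any shape. In both cases the first curvature correction to the Child--Langmuir law is justified. We then prove that the planar, cylindrical and spherical flows of Child, Langmuir and Blodgett are structurally stable under three-dimensional perturbations of both electrodes, for every ratio of the radii. The proofs rest on a first order decomposition of the system along streamlines, and on a multiplier for the linearized hyperbolic-elliptic system which degenerates on the emitter.
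\end{abstract}
\begin{center}\begin{minipage}{5.5in}
Mathematics Subject Classifications 2020: 35M32, 35Q35, 35R35, 78A20.\\
Key words: Euler--Poisson system, Child--Langmuir law, plasma sheath, free boundary, structural stability.
\end{minipage}\end{center}

\section{Introduction}

A steady beam of cold charged particles moving in its own electric field is described, in suitable units, by the pressureless Euler--Poisson system
\begin{equation}\label{ep}
\begin{cases}
\dv_x(\rho\bu)=0,\\
\bu\cdot\nabla_x\bu=\nabla_x\Phi,\\
\Delta_x\Phi=\rho,
\end{cases}\qquad\text{in }\Omega.
\end{equation}
Here $\rho$, $\bu$ and $\Phi$ are the density, the velocity and the accelerating potential. The three-dimensional region $\Omega$ lies between an emitter $\Sigma_c$ and a collector $\Sigma_a$. The emission is called space-charge-limited if the particles start from rest and their charge cancels the applied field on the emitter:
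\begin{equation}\label{bc}
\bu=0,\quad \Phi=0,\quad \nabla_x\Phi=0\quad\text{on }\Sigma_c,\qquad\quad \Phi=V>0\quad\text{on }\Sigma_a.
\end{equation}
Thus the Poisson equation carries an extra boundary condition. In a vacuum diode, this condition determines the emitted current density $j$. In a high-voltage plasma sheath, $j$ is supplied by the plasma, and the condition determines the sheath edge $\Sigma_c$.

For parallel planes at distance $d$, Child \cite{Child} and Langmuir \cite{Langmuir} solved \eqref{ep}--\eqref{bc} and found
\begin{equation}\label{CL}
j=j_{CL}(d):=\frac{4\sqrt2}{9}\,\frac{V^{3/2}}{d^2}.
\end{equation}
Langmuir and Blodgett \cite{LB} treated coaxial cylinders and concentric spheres. A scaling argument extends the law $j\propto V^{3/2}$ to other electrodes, provided that a solution exists. Other geometries have been studied at length by formal and numerical methods; see \cite{KKW,LLG,LLC}. The mathematical theory was developed by Degond and Raviart \cite{DR} for the plane diode, and by Degond, Jaffard, Poupaud and Raviart \cite{DJPR} under cylindrical or spherical symmetry. The two-dimensional works of Rokhlenko and Lebowitz \cite{RL} and of D\'iaz \cite{Diaz} concern a model in which a strong magnetic field keeps the trajectories straight, so that the system reduces to a scalar elliptic equation. The free emitting surface was analyzed in one dimension in \cite{BMR}. Feldman, Ha and Slemrod \cite{FHS} derived a law of motion for a curved sheath edge and proved local in time results in special cases. To our knowledge, the existence of solutions of \eqref{ep}--\eqref{bc} for prescribed electrodes without symmetry has remained open, even near Child's flow. The same is true of the steady free boundary problem.

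More is known about steady supersonic Euler--Poisson flows with pressure. Their structural stability in flat nozzles was proved by Bae, Duan, Xiao and Xie \cite{BDXX}, who estimated the linearized hyperbolic-elliptic system with a weighted multiplier. Xing and Zhang \cite{XZ} treated convergent nozzles by combining such a multiplier with Weng's deformation-curl-Poisson decomposition \cite{Weng}. Stationary sheaths of small amplitude over a curved wall were constructed in \cite{ST}. In these works the density is bounded and the speed is bounded away from zero.

This paper gives an existence theory for \eqref{ep}--\eqref{bc} without symmetry. Theorem \ref{thm1} solves the diode problem for an arbitrary smooth closed cathode and a narrow gap. Theorem \ref{thm2} solves the free boundary problem for an arbitrary smooth closed wall and a thin sheath. Theorem \ref{thm3} removes the narrowness assumption near the classical configurations, for flows directed inward or outward.

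There are three difficulties. First, at distance $z$ from the emitter the speed behaves like $z^{2/3}$ and the density like $z^{-2/3}$. Second, without pressure the density is two derivatives less regular than the potential, which is exactly what the Poisson equation gives back. The coupling is therefore not of lower order, and moving the streamlines loses a derivative. Third, the current or the emitter is unknown.

Our starting point is the scheme of \cite{XZ}. One decomposes the system into first order equations, tests the linearized problem with a weight $G$ times the streamwise derivative of the velocity potential, and expands in transverse eigenfunctions. We apply the div-curl decomposition to the electric field instead of the velocity. We write it along streamlines, which removes the loss of derivatives as in \cite{EM}. The main observation is that the degenerate weight $G=z^{1/3}$ makes every term of the energy identity nonnegative at every transverse frequency; see \eqref{energy}. The unknown current drops out of this identity, and the same identity controls the free boundary. For wide cylindrical and spherical gaps the multiplier handles all but finitely many modes, and comparison arguments handle the rest.

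Section 2 contains the problems and the theorems. Section 3 reformulates the equations and inverts the linearized operator, the central estimate being Proposition \ref{flat}. The theorems are proved in Section 4.

\section{The nonlinear problems and main results}

Let $\Sigma$ be a smooth, closed, connected, embedded surface with a unit normal field $\nu$. The ambient space is $\mathbb R^3$, or its quotient by a lattice of translations, so that periodic planes and cylinders are allowed. The operators $\nabla$, $\dv$, $\operatorname{curl}$, $\Delta$ without subscript act on $\Sigma$. Set
\[
P=I-\nu\otimes\nu,\qquad B=\nabla\nu,\qquad \kappa=\operatorname{tr}B,\qquad \Sigma[f]=\{y+f(y)\nu(y):y\in\Sigma\}.
\]
Thus $\kappa$ is the sum of the principal curvatures, and is positive on a sphere with its outer normal. Functions on $\Sigma[f]$ are regarded as functions of $y$. The particles will always travel roughly in the direction $\nu$. We fix an integer $s\ge3$.

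\begin{definition}
A \emph{laminar Child--Langmuir flow} is a solution of \eqref{ep}--\eqref{bc} such that
\begin{enumerate}[\rm(i)]
\item $\rho>0$, $\rho,\bu\in C^1(\Omega)$, $\Phi\in C^2(\Omega)\cap C^1(\overline\Omega)$ and $\bu,\rho\bu\in C(\overline\Omega)$;
\item there is a $C^1$ diffeomorphism $X:[0,1]\times\Sigma_c\to\overline\Omega$, with $X(0,\cdot)=\mathrm{id}$, for which $\bu\circ X$ is a positive multiple of $\partial_zX$ when $z>0$.
\end{enumerate}
Its current density is $j=\rho\bu\cdot\mathbf n$ on $\Sigma_c$, where the unit normal $\mathbf n$ points into $\Omega$.
\end{definition}

\begin{problem}[Diode]\label{pro1}
Given $\Sigma_c$, $\Sigma_a$ and $V>0$, find a laminar Child--Langmuir flow.
\end{problem}

\begin{problem}[Sheath]\label{pro2}
Given $\Sigma_a=\Sigma$, $V>0$ and a function $j_0>0$ on $\Sigma$, find a function $\ell>0$ and a laminar Child--Langmuir flow with $\Sigma_c=\Sigma[-\ell]$ and $j=j_0$.
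\end{problem}

The problems are invariant under the scaling
\begin{equation}\label{scale}
(\rho,\bu,\Phi,V,j)\mapsto(\lambda\rho,\lambda^{1/2}\bu,\lambda\Phi,\lambda V,\lambda^{3/2}j),\qquad\lambda>0.
\end{equation}

We first recall the symmetric solutions, taking the gap as the unit of length. In a \emph{classical configuration}, $\Sigma_c=\Sigma$ and $\Sigma_a=\Sigma[1]$, where $\Sigma$ is a periodic plane ($N=0$), a periodic circular cylinder ($N=1$) or a sphere ($N=2$). In the last two cases let $r_c$ be the radius of $\Sigma$. Put $r=r_c+z$ if $\nu$ points outward. If $\nu$ points inward, assume $r_c>1$ and put $r=r_c-z$. Every ratio of radii is obtained in this way. Set
\[
\bar\bM=I+zB\ \text{ on }T\Sigma,\qquad A(z)=\det\bar\bM=(r/r_c)^N,\qquad 0\le z\le1,
\]
with $A\equiv1$ for the plane.

\begin{proposition}\label{back}
Each classical configuration carries a laminar Child--Langmuir flow $(\bar\rho(z),\bar u(z)\nu,\bar\Phi(z))$, where $z$ is the distance to $\Sigma$. Its current density is a constant $J>0$, and
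\begin{equation}\label{bk}
A\bar\rho\bar u=J,\qquad \bar u^2=2\bar\Phi,\qquad (A\bar\Phi')'=A\bar\rho.
\end{equation}
The function $z^{-2/3}\bar u$ is smooth and positive on $[0,1]$, and $z^2\bar\rho/\bar u^2=\frac29+O(z)$.
\end{proposition}

\begin{proof}
These are the flows of \cite{Child,Langmuir,LB}; we check the regularity. Solve $A(Z)\ddot Z=t$ with $Z(0)=\dot Z(0)=0$. The solution is analytic, and $Z(e^{2\pi i/3}t)=Z(t)$ near $0$ by uniqueness. Hence $Z=t^3/6+\cdots$ is an analytic function of $t^3$. It is increasing and convex for $t>0$, so it reaches $1$. Put $\bar u(Z)=\dot Z$, $\bar\Phi=\bar u^2/2$ and $\bar\rho=1/(A\bar u)$. Then $A\bar\Phi'=t$, which gives \eqref{bk} with $J=1$. Both $t^3/z$ and $\dot Z/t^2$ are smooth positive functions of $z$, and hence so is $z^{-2/3}\bar u$. The last claim follows from the Poisson equation. The value of $V$ is adjusted by \eqref{scale}.
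\end{proof}

Our results are the following.

\begin{theorem}\label{thm1}
Let $\Sigma$ be arbitrary and let $h\in C^\infty(\Sigma)$ be positive. There are $\eps_*,C>0$, depending only on $(\Sigma,h,s)$, with the following property. If $0<\eps\le\eps_*$, $d=\eps h$ and $V>0$, then Problem \ref{pro1} with $\Sigma_c=\Sigma$ and $\Sigma_a=\Sigma[d]$ has a locally unique solution, and
\begin{equation}\label{law1}
\Big\|\frac{j}{j_{CL}(d)}-1-\frac45\kappa d\Big\|_{H^s(\Sigma)}\le C\eps^2.
\end{equation}
At the point $y+zd(y)\nu(y)$, $0<z<1$, the solution satisfies
\begin{equation}\label{point}
\Big|\frac{\Phi}{Vz^{4/3}}-1\Big|+\Big|\frac{\bu}{\sqrt{2V}z^{2/3}}-\nu\Big|+\Big|\frac{9d^2z^{2/3}\rho}{4V}-1\Big|\le C\eps.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Sigma$ and $h$ be as in Theorem \ref{thm1}. There are $\eps_*,C>0$, depending only on $(\Sigma,h,s)$, such that for $0<\eps\le\eps_*$, $d=\eps h$ and $V>0$, Problem \ref{pro2} with $j_0=j_{CL}(d)$ has a locally unique solution. Its thickness $\ell$ belongs to $H^{s+3/2}(\Sigma)$, and
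\begin{equation}\label{law2}
\Big\|\frac{\ell}{d}-1-\frac25\kappa d\Big\|_{H^s(\Sigma)}\le C\eps^2.
\end{equation}
\end{theorem}

Every large multiple of a given smooth positive function is an admissible $j_0$ in Theorem \ref{thm2}. A constant ion current corresponds to a constant $h$.

\begin{theorem}\label{thm3}
Fix any classical configuration. There are $\sigma_*,C>0$, depending only on the configuration and $s$, such that if $h_c,h_a\in C^\infty(\Sigma)$ satisfy
\begin{equation}\label{sigma}
\sigma:=\|h_c\|_{C^{s+6}(\Sigma)}+\|h_a-1\|_{C^{s+6}(\Sigma)}\le\sigma_*,
\end{equation}
then Problem \ref{pro1} with $\Sigma_c=\Sigma[h_c]$ and $\Sigma_a=\Sigma[h_a]$ has a locally unique solution for every $V>0$. It satisfies $\|j/J-1\|_{H^s(\Sigma)}\le C\sigma$ and, at the point $y+((1-z)h_c+zh_a)\nu$,
\[
|\Phi/\bar\Phi(z)-1|+|\bu/\bar u(z)-\nu|+|\rho/\bar\rho(z)-1|\le C\sigma.
\]
\end{theorem}

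Local uniqueness has the following meaning. In Section 3.2 the streamlines, the field and the current of a flow are encoded by an element of a Banach space. There is exactly one solution in a ball around the reference state whose radius does not depend on $\eps$ or $\sigma$.

\begin{remark}
Some restriction on the electrodes is necessary, since a laminar flow forces $\Sigma_c$ and $\Sigma_a$ to be diffeomorphic. For example, there is none from a torus to a sphere around it. We do not treat wide gaps far from the classical configurations, and we do not claim uniqueness in the large.
\end{remark}

\begin{remark}
For cylinders and spheres, \eqref{law1} reproduces the first correction in the series of \cite{LB}. Formal expansions near a curved cathode are classical in electron optics; see \cite{KKW}. What is new here is the existence of the flow and the bound on the remainder.
\end{remark}

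\section{The linearized problem}

By \eqref{scale} we take $V=\frac12$, so that $j_{CL}(d)=2/(9d^2)$. The three theorems are treated together. We write $d=\eps h$ and use the reference electrodes $\Sigma[\eps h_c]$ and $\Sigma[\eps h_a]$, in one of three settings:
\begin{enumerate}[\rm(I)]
\item $h_c=0$, $h_a=h$ and $\sigma:=\eps$;
\item $h_c=-h$, $h_a=0$ and $\sigma:=\eps$;
\item $\Sigma$ is classical, $\eps=1$, $h\equiv1$, and $h_c,h_a,\sigma$ are as in \eqref{sigma}.
\end{enumerate}
All constants depend only on $(\Sigma,h,s)$. In particular they do not depend on $\eps\in(0,1]$.

\subsection{Function spaces}

For a function $f$ and a tangent field $\bv$ set
\[
\D f=d\,\nabla f,\qquad \Div\bv=d^2\dv(\bv/d),\qquad \Curl\bv=d^2\operatorname{curl}(\bv/d).
\]
In $L^2(\Sigma,h^{-2}dS)$ the adjoint of $\D$ is $-\Div$. Let $\{\chi_n\}_{n\ge0}$ be an orthonormal basis of this space with $-h^2\Delta\chi_n=\mu_n^2\chi_n$ and $0=\mu_0<\mu_1\le\cdots$. Put $k_n=\eps\mu_n$ and, for $n\ge1$, $\bv_n=h\nabla\chi_n/\mu_n$. Then
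\[
\D\chi_n=k_n\bv_n,\qquad \Div\bv_n=-k_n\chi_n.
\]
Let $\PP$ be the orthogonal projection of tangent fields onto the fields $h\nabla f$, for which the $\bv_n$ form an orthonormal basis. Let $\QQ=1-\PP$. Both projections are independent of $\eps$ and bounded on Sobolev spaces.

For $\alpha\ge0$, let $\cB^\alpha$ be $H^{s+\alpha}(\Sigma)$ with the norm $|f|_\alpha=\|f\|_{H^s}+\eps^\alpha\|f\|_{H^{s+\alpha}}$. Vectors and tensors are measured through their Cartesian components. Write $\kk=(1+k^2)^{1/2}$. For $f=\sum f_n\chi_n$ or $f=\sum f_n\bv_n$, elliptic regularity gives
\begin{equation}\label{spec}
|f|_\alpha^2\simeq\sum\langle\mu_n\rangle^{2s}\langle k_n\rangle^{2\alpha}f_n^2 .
\end{equation}
We use \eqref{spec} to define the scalar space $\cB^{-1/2}$. Then $\Div:\cB^{1/2}\to\cB^{-1/2}$ is bounded. The div-curl estimate on $\Sigma$ gives
\begin{equation}\label{hodge}
|\QQ\bv|_1\le C(|\bv|_0+|\Curl\bv|_0).
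\end{equation}

For functions of $(z,y)\in(0,1)\times\Sigma$ we use the following spaces, with their natural norms:
\begin{align*}
\cY&=H^1(0,1;\cB^0)\cap L^2(0,1;\cB^1),\\
\cA&=\{f\in H^1(0,1;\cB^0):f(0)\in\cB^{1/2}\},\\
\cZ&=\{f_0(y)+zf_1(z,y):f_0\in\cB^{1/2},\ f_1\in L^2(0,1;\cB^0)\}.
\end{align*}
The splitting in $\cZ$ is unique because $1/z\notin L^2(0,1)$. We also use the averages
\[
\cH_\gamma f(z)=\int_0^1t^\gamma f(tz)\,dt=z^{-\gamma-1}\int_0^zt^\gamma f(t)\,dt.
\]
For functions of $z$ alone, $\|\cdot\|$ is the norm of $L^2(0,1)$, and
\[
\|w\|_{1,k}=\|w'\|+\kk\|w\|,\quad \|w\|_{2,k}=\|w''\|+\kk\|w\|_{1,k},\quad [f_0+zf_1]_k=\kk^{1/2}|f_0|+\|f_1\|.
\]
We shall often use the elementary trace inequality
\begin{equation}\label{trace}
\kk^{1/2}\max_{[0,1]}|w|\le C\|w\|_{1,k}.
\end{equation}

\begin{lemma}\label{calc}
The following hold uniformly in $\eps$.
\begin{enumerate}[\rm(i)]
\item $\cY\subset C([0,1];\cB^{1/2})$ and $\cY\subset\cA\subset\cZ$. If $\gamma>-\frac12$, then $\cH_\gamma$ is bounded on $L^2(0,1)$ and on $\cY$.
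\item $\cB^{1/2}$, $\cY$ and $\cA$ are algebras, and multiplication is bounded from $\cA\times L^2(0,1;\cB^0)$ to $L^2(0,1;\cB^0)$.
\item Let $\Theta(z,y,v)$ be smooth. In each of these algebras, the map $v\mapsto\Theta(\cdot,\cdot,v)$ is bounded in $C^2$ on bounded sets of functions whose values stay in a compact part of the domain of $\Theta$. The bound is linear in the $C^{s+4}$ norm of $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The embeddings follow from \eqref{spec}, \eqref{trace} and $f=f(0)+z\cH_0f_z$. By Minkowski's inequality the $L^2$ norm of $\cH_\gamma$ is at most $\int_0^1t^{\gamma-1/2}dt$. Also $(\cH_\gamma f)_z=\cH_{\gamma+1}f_z$. This proves (i).

For (ii) and (iii) use the standard estimates (see \cite{RS})
\[
\|fg\|_{H^t}\le C(\|f\|_{L^\infty}\|g\|_{H^t}+\|g\|_{L^\infty}\|f\|_{H^t}),\qquad
\|\Theta(v)\|_{H^t}\le C_{\|v\|_{L^\infty}}(1+\|v\|_{H^t})
\]
for $t=s,s+\frac12,s+1$. They are linear in the highest norm, so they may be multiplied by $\eps^{t-s}$. Together with the product and chain rules in $z$, they give (ii) and the boundedness in (iii). The bounds on the derivatives follow from Taylor's formula and (ii).
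\end{proof}

\subsection{A div-curl decomposition along streamlines}

The unknown is
\[
U=(\bp,\be,\iota,\eta)\in\mathbb X\subset\cY\times\cY\times\cB^{1/2}\times\cB^{3/2}.
\]
Here $\bp$ is tangent to $\Sigma$, $\be$ is $\mathbb R^3$-valued, and $\iota,\eta$ are scalars. The subspace $\mathbb X$ is defined by $\eta=0$ in settings (I) and (III), and by $\iota=0$ in setting (II).

Let $\Pi$ be the nearest point projection onto $\Sigma$. For $x$ near $\Sigma$ define
\[
\mathcal F(\zeta,x)=\Pi x+\eps\mathcal G(\zeta,x),\qquad \mathcal G(\zeta,\cdot)=\big[((1-\zeta)h_c+\zeta h_a)\nu\big]\circ\Pi .
\]
With $\xi=\int_0^z\bp\,dt$, $\beta=(1-z)\eta$ and $\hE=\frac23\nu+\be$, we seek the streamlines, the field $\bE=(\nabla_x\Phi)\circ X$ and the current in the form
\begin{equation}\label{ansatz}
X=\mathcal F(z+\beta,\,y+d\xi),\qquad \bE=\frac{z^{1/3}}{d}\hE,\qquad j=\frac{2}{9d^2}(1+\iota).
\end{equation}
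Thus $X(1,\cdot)$ lies on $\Sigma_a$, and $X(0,\cdot)$ parametrizes the emitter. In setting (II) the thickness is $\ell=d(1-\eta)$. The reference state is $U_*=0$ in settings (I) and (II). In setting (III) it is the state $U_*=(0,\be_*,\iota_*,0)$ given by $\hE=z^{-1/3}\bar\Phi'\nu$ and $j=J$.

Let $(\nu,\tau_1,\tau_2)$ be a local positive orthonormal frame, and write $\partial_i=\partial_{\tau_i}$ and $\D_i=d\,\partial_i$. Put
\[
\mm=X_z/d,\quad \bM_i=\partial_iX,\quad \bR=z\hE_z+\tfrac13\hE,\quad \bS_i=d^2\partial_i(\hE/d),\quad \Lambda=|\bM_1\times\bM_2|_{z=0},
\]
and let $\bM$ be the linear map $\tau_i\mapsto\bM_i$. The equations below do not depend on the frame. We use the same letter for a function on $\Omega$ and for its composition with $X$. Integrating the field, and using conservation of energy and mass along streamlines, we are led to define
\begin{equation}\label{flow}
\Phi=z^{4/3}\cH_{1/3}(\hE\cdot\mm),\quad \theta=\frac{|\mm|}{\sqrt{2\cH_{1/3}(\hE\cdot\mm)}},\quad \bu=\frac{z^{2/3}\mm}{\theta},\quad \rho=\frac{j\Lambda}{\det(\bu,\bM_1,\bM_2)}.
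\end{equation}
Then $\Phi_z=\bE\cdot X_z$ and $|\bu|^2=2\Phi$.

Let $\boldsymbol\omega$ be the tangent field with components $\omega_i=\bR\cdot\bM_i-z\bS_i\cdot\mm$. Let $\mathbf n_a$ be the unit normal of $\Sigma_a$ at $X(1,y)$, and put $\bT=\hE(1)-(\hE(1)\cdot\mathbf n_a)\mathbf n_a$. Define $\cN=(\cN_1,\dots,\cN_5)$ by
\begin{equation}\label{N}
\begin{aligned}
\cN_1&=P\big[\mm/\theta-\cH_{-1/3}(\theta\hE)\big],\\
\cN_2&=\det(\bR,\bM_1,\bM_2)+z\det(\mm,\bS_1,\bM_2)+z\det(\mm,\bM_1,\bS_2)-\tfrac29(1+\iota)\Lambda\theta,\\
\cN_3&=\PP\boldsymbol\omega,\qquad \cN_4=\QQ(\bM^T\hE),\qquad \cN_5=\Phi(1)-\tfrac12-\Div(P\bT).
\end{aligned}
\end{equation}
The first component expresses Newton's law and the second the Poisson equation. The next two say that the field is a gradient. The last one imposes $\Phi=\frac12$ on $\Sigma_a$, in a form that is uniform at low and high frequencies. The chain rule gives
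\begin{gather}
\cN_2=d^2z^{2/3}\det(\mm,\bM_1,\bM_2)\,(\dv_x\bE-\rho),\label{id1}\\
\boldsymbol\omega=d\,z^{2/3}\,\partial_z(\bM^T\bE-\nabla\Phi),\qquad \Curl(\bM^T\hE)=\bS_1\cdot\bM_2-\bS_2\cdot\bM_1.\label{id2}
\end{gather}
The target space is $\mathbb F=P\cY\times\cZ\times\PP\cZ\times\QQ\cY\times\cB^{-1/2}$.

\begin{lemma}\label{equiv}
There is $\delta_0>0$ such that the following hold for $\sigma\le\delta_0$, on the ball $\|U-U_*\|_{\mathbb X}\le\delta_0$.
\begin{enumerate}[\rm(i)]
\item $\cN$ is a $C^2$ map into $\mathbb F$, with uniformly bounded derivatives.
\item $\cN(U)=0$ if and only if \eqref{ansatz} gives the streamlines, the field and the current of a laminar Child--Langmuir flow. This flow is then given by \eqref{flow}.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Smoothness.} Differentiating $X$ gives
\begin{equation}\label{mM}
\begin{aligned}
\mm&=D_x\mathcal F\,\bp+(1-\eta)h^{-1}\mathcal G_\zeta,\\
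\bM_i&=D_x\mathcal F\,\big(\tau_i+\D_i\xi+\eps(\partial_ih)\xi\big)+(\D_i\beta)h^{-1}\mathcal G_\zeta,
\end{aligned}
\end{equation}
where $\mathcal F$ and $\mathcal G$ are evaluated at $(z+\beta,y+\eps h\xi)$. We have $\bp,\xi,\eta\in\cY$ and $\D\beta\in\cA$. Also $\D\xi\in\cA$, since $(\D\xi)_z=\D\bp$ and $\D\xi(0)=0$. By Lemma \ref{calc}, the quantities
\[
\mm,\ \theta,\ \theta^{-1}\in\cY,\qquad \bM\in\cA,\qquad \Lambda,\ \bT,\ \Phi(1)\in\cB^{1/2},\qquad \hE_z,\ \bS_i\in L^2(0,1;\cB^0)
\]
depend on $U$ in a uniformly $C^2$ way. This settles $\cN_1$ and $\cN_5$. The expressions $\cN_2$ and $\boldsymbol\omega$ are affine in $(z\hE_z,z\bS_i)$ with coefficients in $\cA$, so they are $C^2$ maps into $\cZ$. Finally, $\bM^T\hE\in\cA$, and its $\Curl$ lies in $L^2(0,1;\cB^0)$ by \eqref{id2}. Hence \eqref{hodge} settles $\cN_4$.

\textbf{Step 2: The potential.} Suppose that $\cN(U)=0$. The map $(z,y)\mapsto(z+\beta,\Pi(y+d\xi))$ is within $C\delta_0$ of the inclusion $[0,1]\times\Sigma\to\mathbb R\times\Sigma$ in $C^1$. So it is an embedding, and $X$ is a $C^1$ diffeomorphism onto the closed region between the emitter and the collector.

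Since $\cN_4=0$, the field $\bM^T\bE$ is a gradient on $\Sigma$ for each $z$. By \eqref{id2}, $\QQ\boldsymbol\omega=0$. With $\cN_3=0$ this gives $\boldsymbol\omega=0$. Thus $\bM^T\bE-\nabla\Phi$ does not depend on $z$, and it vanishes at $z=0$. As $\Phi_z=\bE\cdot X_z$, we obtain $\bE=\nabla_x\Phi$.

Put $f=\Phi(1)-\frac12$. At $z=1$ the vector $\bT$ lies in the range of $\bM$, and $\bM^T\bT=\D f$. Hence $P\bT=K\D f$ with $K=P\bM(\bM^T\bM)^{-1}$. The tensor $K$ is uniformly close to $I$, or to $\bar\bM(1)^{-1}$ in setting (III), so it is positive. Testing $\cN_5=0$ with $f$ yields
\[
\int_\Sigma(f^2+K\D f\cdot\D f)\,h^{-2}dS=0.
\]
Therefore $\Phi=\frac12$ on $\Sigma_a$.

\textbf{Step 3: The equations of motion.} Let $\mathbf r=\bu_z-z^{-1/3}\theta\hE$. Differentiating $z^{2/3}\cN_1=0$ gives $P\mathbf r=0$. Differentiating $|\bu|^2=2\Phi$ gives $\mathbf r\cdot\bu=0$. Since $\bu\cdot\nu>0$, we have $\mathbf r=0$. This is the momentum equation, because $\bu\cdot\nabla_x=z^{2/3}(d\,\theta)^{-1}\partial_z$. For a test function $\phi$ in $\Omega$, a change of variables gives
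\[
\int_\Omega\rho\bu\cdot\nabla_x\phi\,dx=\int_\Sigma\int_0^1j\Lambda\,\partial_z(\phi\circ X)\,dz\,dS=0.
\]
The Poisson equation follows from \eqref{id1}.

It remains to check the regularity. As $s\ge3$, the $\bS_i$ are continuous, and $\bM$ and $j\Lambda$ are $C^1$. The equations $\boldsymbol\omega=0$ and $\cN_2=0$ express $\bR$ through continuous functions. Hence $\bE$ is $C^1$ for $z>0$. So are $\bu=\int_0^zt^{-1/3}\theta\hE\,dt$ and $\rho$. The flux $\rho\bu=j\Lambda\mm/\det(\mm,\bM_1,\bM_2)$ is continuous up to $z=0$, and its normal component there is $j$. The conditions \eqref{bc} on $\Sigma_c$ are clear.

Conversely, let \eqref{ansatz} come from a laminar flow. Integration along streamlines gives \eqref{flow} and $\cN_1=0$. Moreover $\bM^T\bE=\nabla\Phi$ and $\bT=0$. So the other components vanish by \eqref{id1} and \eqref{id2}.
\end{proof}

\subsection{The linearized hyperbolic-elliptic system}

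We now define a linear operator $\cL=(L_1,\dots,L_5):\mathbb X\to\mathbb F$. Its argument is again written $(\bp,\be,\iota,\eta)$.

\emph{Settings {\rm(I)} and {\rm(II)}.} Write $\be=a\nu+\bb$ with $\bb$ tangent, and set
\begin{equation}\label{w}
w=z\cH_{1/3}\big(a-\tfrac23\eta\big)-\tfrac23\beta .
\end{equation}
Then $z^{1/3}w$ is the variation of the potential at a fixed point of space, the good unknown in the sense of \cite{Alinhac}. We recover $(a,\eta)$ from $w$ by
\begin{equation}\label{aw}
\eta=-\tfrac32w(0),\qquad a=w_z+\frac{w+\frac23\beta}{3z}=w_z+\tfrac13\cH_0w_z-\tfrac29\eta .
\end{equation}
Define
\begin{equation}\label{L}
\begin{aligned}
L_1&=\bp-\cH_{-1/3}\bb,\\
L_2&=zw_{zz}+\tfrac23w_z+z\,\Div\bb+\tfrac29(\Div\xi-\iota),\\
L_3&=(z\partial_z+\tfrac13)(\PP\bb-\D w),\qquad L_4=\QQ\bb,\qquad L_5=w(1)-\Div\bb(1).
\end{aligned}
\end{equation}

\emph{Setting {\rm(III)}.} Let $\cL$ be the derivative of $\cN$ at $U_*$ for $h_c=0$, $h_a=1$. The variation of $X$ is the tangent field $\bar\bM\xi$. We make the invertible change of variables
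\[
\be=a\nu+\bar\bM^{-1}\bb+z^{-1/3}\bar\Phi'B\xi ,
\]
and rescale $\iota$ so that it is the variation of $j/J$. The variation of the field at a fixed point of space is then $z^{1/3}(a\nu+\bar\bM^{-1}\bb)$. Define $w$ by \eqref{w} with $\eta=0$, and put $\varphi=z^{1/3}w$. The variations of $\Phi$, $\bM^T\bE$, $\bT$, $P\bu$ and $\rho$ are, respectively,
\[
\varphi,\qquad z^{1/3}\bb,\qquad (\bar\bM^{-1}\bb)(1),\qquad \bar u(\bar\bM\xi)_z,\qquad \bar\rho(\iota-\bar u^{-2}\varphi-\dv\xi).
\]
Use \eqref{id1}, \eqref{id2} and $z^{2/3}\cN_1=P[\bu-\int_0^z\bE|X_z|(2\Phi)^{-1/2}dt]$. We find that $L_3$ and $L_4$ are as in \eqref{L}, while
\begin{equation}\label{Lr}
\begin{aligned}
L_1&=z^{-2/3}\Big[\bar u\bar\bM\bp+\int_0^z\big(\bar uB\bp-t^{1/3}\bar u^{-1}\bar\bM^{-1}\bb\big)dt\Big],\\
L_2&=z^{2/3}\Big[(A\varphi_z)_z+Az^{1/3}\dv(\bar\bM^{-2}\bb)+A\bar\rho\big(\bar u^{-2}\varphi+\dv\xi-\iota\big)\Big],\\
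L_5&=w(1)-\dv(\bar\bM^{-1}\bb)(1).
\end{aligned}
\end{equation}
The equation $L_1=F_1$ is equivalent to
\begin{equation}\label{newton}
\bar u\bar\bM^2\bp=z^{2/3}\bar\bM F_1+\int_0^z\big(t^{1/3}\bar u^{-1}\bb-t^{2/3}BF_1\big)dt .
\end{equation}
So in all three settings it determines $\bp\in\cY$ as a bounded linear function of $(\bb,F_1)\in\cY\times\cY$.

\begin{lemma}\label{approx}
The operator $\cL$ is uniformly bounded. Under the assumptions of Lemma \ref{equiv},
\[
\|\cN(U_*)\|_{\mathbb F}\le C\sigma,\qquad \|D\cN(U)-\cL\|\le C(\sigma+\|U-U_*\|_{\mathbb X}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{equiv}(i) it suffices to prove the two estimates at $U=U_*$. In setting (III), $U_*$ is a solution when $\sigma=0$. The coefficient functions in \eqref{mM} and in $\mathbf n_a$ change by $O(\sigma)$ in $C^{s+4}$, so Lemma \ref{calc} gives the claim.

In settings (I) and (II), at $\eps=0$ we have $D_x\mathcal F=P$ and $h^{-1}\mathcal G_\zeta=\nu$. Hence
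\begin{gather*}
\mm\equiv(1-\eta)\nu+\bp,\qquad \bM_i\equiv\tau_i+P\D_i\xi+(\D_i\beta)\nu,\qquad \mathbf n_a\equiv\nu,\\
\bS_i\equiv(\D_ia)\nu+P\D_i\bb,\qquad \Div\bv\equiv\tau_1\cdot\D_1\bv+\tau_2\cdot\D_2\bv,\qquad \Curl\bv\equiv\tau_2\cdot\D_1\bv-\tau_1\cdot\D_2\bv .
\end{gather*}
Here $\equiv$ means equality up to $\eps$ times a smooth function of the same arguments, and the remainders in the second line contain no derivatives. As in Step 1 of Lemma \ref{equiv}, the remainders contribute $O(\eps)$ to $\cN(0)$ and $D\cN(0)$. For $\cN_4$ this is applied both to $\bM^T\hE$ and to its $\Curl$ in \eqref{id2}, and then \eqref{hodge} is used.

We now drop the remainders. At $U=0$ we have $\bR=\frac29\nu$, $\bS_i=0$, $\theta=\Lambda=1$ and $\cN=0$. With a dot denoting the first variation,
\[
\dot\Lambda=0,\qquad \dot\Phi=z^{1/3}(w+\tfrac23\beta),\qquad \dot\theta=-\eta-z^{-1}(w+\tfrac23\beta).
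\]
Therefore $\dot\cN_1=L_1$, $\dot\cN_4=\QQ(\bb+\frac23\D\beta)=L_4$ and $\dot\cN_5=L_5$. Moreover
\begin{align*}
\dot\cN_2&=za_z+\tfrac13a-\tfrac29\dot\theta+z\,\Div\bb+\tfrac29(\Div\xi-\iota),\\
\dot{\boldsymbol\omega}&=z\bb_z+\tfrac13\bb-\D(za-\tfrac29\beta).
\end{align*}
By \eqref{aw}, $za-\frac29\beta=zw_z+\frac13w$ and $za_z+\frac13a-\frac29\dot\theta=zw_{zz}+\frac23w_z$. This gives $L_2$ and $L_3$.
\end{proof}

\subsection{A priori estimates for the transverse modes}

Consider settings (I) and (II), and suppose that $\bb=\D w$ and $L_1=0$. On the mode $\chi_n$, with $k=k_n$, the equation $L_2=f$ becomes
\begin{equation}\label{mode}
z(w''-k^2w)+\tfrac23w'-\tfrac29k^2\cK w-\tfrac29\iota=f,\qquad \cK w=\int_0^z\cH_{-1/3}w\,dt .
\end{equation}
We impose
\begin{equation}\label{modebc}
w(1)=0,\qquad\text{and}\qquad w(0)=0\ \text{ in setting (I)},\qquad \iota=0\ \text{ in setting (II)}.
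\end{equation}
Note that $\|\cK w/z\|+\|(\cK w)'\|\le C\|w\|$ by Lemma \ref{calc}(i).

\begin{proposition}\label{flat}
Let $k\ge0$ and $f=f_0+zf_1$, with $f_0\in\mathbb R$ and $f_1\in L^2(0,1)$. Then \eqref{mode}--\eqref{modebc} has a unique solution $(w,\iota)\in H^2(0,1)\times\mathbb R$. With $C$ independent of $k$,
\begin{equation}\label{est}
\|w\|_{2,k}+\kk^{1/2}|\iota|\le C[f]_k .
\end{equation}
\end{proposition}

\begin{proof}
We first prove \eqref{est} for a given solution.

\textbf{Step 1: The elliptic part.} Let $w_1''-k^2w_1=f_1$ with $w_1(0)=w_1(1)=0$. Squaring and integrating gives $\|w_1\|_{2,k}\le C\|f_1\|$. The pair $(v,\iota)$, where $v=w-w_1$, solves \eqref{mode}--\eqref{modebc} with right side
\[
\hat f=f_0-\tfrac23w_1'+\tfrac29k^2\cK w_1 .
\]
By \eqref{trace}, $\kk^{1/2}|\hat f(0)|+\|\hat f'\|\le C[f]_k$.

\textbf{Step 2: The multiplier.} Let $\psi=\int_0^zt^{-1/3}v\,dt$. This is the variation of the velocity potential, and $v=G\psi'$ with $G=z^{1/3}$. Equation \eqref{mode} is the continuity equation integrated once, so we multiply it by $(G\psi')'=v'$. The current drops out in both settings, since $\iota\int_0^1v'\,dz=-\iota v(0)=0$. Because $\cK v(0)=v(1)=0$ and $\psi=O(z^{2/3})$,
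\[
-\int_0^1(\cK v)v'\,dz=\int_0^1z^{-1/3}\psi\psi'\,dz=\frac12\psi(1)^2+\frac16\int_0^1z^{-4/3}\psi^2dz .
\]
Integrating the other terms by parts, we obtain
\begin{equation}\label{energy}
\int_0^1\Big(\frac{v'^2}{6}+\frac{k^2v^2}{2}+\frac{k^2\psi^2}{27z^{4/3}}\Big)dz+\frac{v'(1)^2}{2}+\frac{k^2\psi(1)^2}{9}
=-\hat f(0)v(0)-\int_0^1\hat f'v\,dz .
\end{equation}
Since $v(1)=0$, the left side is at least $c\|v\|_{1,k}^2$. By \eqref{trace}, the right side is at most $C\kk^{-1}[f]_k\|v\|_{1,k}$. Hence $\kk\|w\|_{1,k}\le C[f]_k$.

\textbf{Step 3: The second derivative and the current.} Write \eqref{mode} as
\[
zw''+\tfrac23w'=c_0+z\tilde f,\qquad c_0=f_0+\tfrac29\iota,\qquad \tilde f=f_1+k^2w+\tfrac29k^2\cK w/z .
\]
By Step 2, $\|\tilde f\|\le C[f]_k$. As $w'$ is bounded, integration gives
\begin{equation}\label{ode}
w'=\tfrac32c_0+z\cH_{2/3}\tilde f,\qquad w''=\tilde f-\tfrac23\cH_{2/3}\tilde f .
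\end{equation}
This bounds $\|w''\|$. Finally $\frac29\iota=\frac23w'(0)-f_0$, and \eqref{trace} applied to $w'$ completes \eqref{est}.

\textbf{Step 4: Existence.} For $k=0$, formula \eqref{ode} with $\tilde f=f_1$ and $w(1)=0$ gives a solution. In setting (I) one chooses $\iota$ so that $\int_0^1w'\,dz=0$. The operator depends continuously on $k$, so \eqref{est} and the method of continuity give existence for every $k$.
\end{proof}

We turn to setting (III). We take for $\chi_n$ the products of trigonometric functions on the plane and the cylinder, and the spherical harmonics on the sphere. Then $\dv(\bar\bM^{-2}\nabla\chi_n)=-q(z)\chi_n$. In the three cases, respectively,
\begin{equation}\label{q}
q=k^2,\qquad q=\frac{l^2}{r^2}+\varkappa^2,\qquad q=\frac{l(l+1)}{r^2},
\end{equation}
where $k=k_n$, $l\ge0$ is an integer, and $\varkappa$ is the axial wave number. Thus $q\simeq k^2$ and $|q'|\le Cq$.

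If $\bb=\nabla w$ and $L_1=0$, then by \eqref{newton} the equation $L_2=Af$ becomes, on this mode,
\begin{equation}\label{moder}
z^{2/3}\big[\cM\varphi-\bar\rho(\iota+\Xi)\big]=f .
\end{equation}
Here $\varphi=z^{1/3}w$ and
\[
\cM\varphi=\frac{(A\varphi')'}{A}+\Big(\frac{\bar\rho}{\bar u^2}-q\Big)\varphi,\qquad
\psi=\int_0^z\frac{\varphi}{\bar u}\,dt,\qquad \Xi=\Xi[w]=\int_0^z\frac{q\psi}{\bar u}\,dt .
\]

\begin{proposition}\label{radial}
For every mode and every $f$ as in Proposition \ref{flat}, equation \eqref{moder} has a unique solution $(w,\iota)\in H^2(0,1)\times\mathbb R$ with $w(0)=w(1)=0$. It satisfies \eqref{est} with $C$ independent of the mode.
\end{proposition}

\begin{proof}
\textbf{Step 1: The Fredholm property.} The function $g=(z^{2/3}\bar\rho)^{-1}$ is smooth and positive. By Proposition \ref{back}, equation \eqref{moder} reads
\begin{equation}\label{moder2}
z(w''-qw)+\tfrac23w'-g^{-1}(\iota+\Xi)+z(c_1w'+c_2w/z)=f,
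\end{equation}
with bounded functions $c_1,c_2$ independent of the mode. Moreover
\[
\|c_1w'+c_2w/z\|\le C\|w'\|,\qquad \|\Xi/z\|+\|\Xi'\|\le Ck^2\|w\| .
\]
For a fixed mode, the operator is thus a compact perturbation of that in Proposition \ref{flat}, setting (I), with $k=0$. So it is Fredholm of index zero. It remains to prove \eqref{est} for large $k$, and uniqueness for every mode.

\textbf{Step 2: Large $k$.} The terms with $c_1,c_2$ contribute at most $Ck^{-1}\|w\|_{2,k}$ to $[f]_k$, so we may omit them. Let $w_1''-qw_1=f_1$ with $w_1(0)=w_1(1)=0$. Then $\|w_1\|_{2,k}\le C\|f_1\|$, and $v=w-w_1$ satisfies
\[
g\big[z(v''-qv)+\tfrac23v'\big]-\iota-\Xi[v]=\hat f:=g(f_0-\tfrac23w_1')+\Xi[w_1],\qquad \|\hat f'\|\le C[f]_k .
\]
Fix $\lambda\ge\max(|g'/g|+|q'/q|)$, independent of the mode. Multiply by $(e^{-\lambda z}v)'$ and integrate by parts. With $\psi$ now associated with $v$, we get
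\begin{multline*}
\int_0^1ge^{-\lambda z}\Big\{\Big[\frac16+\frac z2\Big(3\lambda-\frac{g'}g\Big)\Big]v'^2+\frac q2\Big[1+z\Big(\lambda+\frac{g'}g+\frac{q'}q\Big)\Big]v^2\Big\}dz\\
+\int_0^1qe^{-\lambda z}z^{-1/3}\psi\psi'\,dz\le C\|v\|\,\|v'\|+\|\hat f'\|\,\|v\| .
\end{multline*}
The second integral is nonnegative, because $qe^{-\lambda z}z^{-1/3}$ decreases. The first is at least $c\|v\|_{1,k}^2$. For large $k$ this gives $k\|w\|_{1,k}\le C[f]_k$. As in \eqref{ode}, we then have $\|w''\|\le C([f]_k+|\iota|)$. Since $\iota=g(0)(\frac23w'(0)-f_0)$, \eqref{trace} gives
\[
k^{1/2}|\iota|\le C(\|w\|_{2,k}+[f]_k).
\]
Together these prove \eqref{est} for large $k$.

\textbf{Step 3: Uniqueness.} Let $f=0$. If $\iota=0$, then \eqref{moder2} and \eqref{ode} give $|w'(z)|\le C_k\int_0^z\max_{[0,t]}|w'|\,dt$, so $w=0$.

Otherwise we may take $\iota=1$. Then $\frac23g(0)w'(0)=1$, which means that $\varphi/\bar\Phi\to\frac23$ as $z\to0$. Let $z_1\in(0,1]$ be the first positive zero of $\varphi$. On $(0,z_1)$ we have
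\[
\varphi>0,\qquad \Xi\ge0,\qquad \Xi'\ge0,\qquad \cM\varphi=\bar\rho(1+\Xi)>0 .
\]
Suppose that $\phi=\bar u$ or $\phi=\bar\Phi'$ satisfies $\cM\phi\le0$. Then the Wronskian $A(\phi\varphi'-\phi'\varphi)$ vanishes at $0$ and increases strictly on $(0,z_1)$. This contradicts $\varphi'(z_1)\le0$. By \eqref{q}, one of the following three cases occurs.

\emph{Case 1: $A'\le0$.} From \eqref{bk}, $(A\bar\Phi')^2=2J\int_0^zA\bar u'\,dt\ge2JA\bar u$. Equivalently, $\bar u'^2\ge2\bar\rho$. Hence
\[
\cM\bar u=\frac{2\bar\rho-\bar u'^2}{\bar u}-q\bar u\le0,
\]
and we have a contradiction.

\emph{Case 2: $A'>0$ and $q\ge N/r^2$.} Differentiating the Poisson equation gives
\[
\cM\bar\Phi'=-\frac Nr\bar\rho+\Big(\frac N{r^2}-q\Big)\bar\Phi'\le0,
\]
and again we have a contradiction.

\emph{Case 3: $A'>0$ and $q$ is constant.} Here we use a monotone quantity of the classical Sonin type. Put $v=\varphi/\bar\Phi$, $\pi_1=A\bar\Phi^2$ and $\pi_2=A\bar\rho\bar\Phi=J\bar u/2$. Then
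\[
(\pi_1v')'=q\pi_1v+\pi_2\big(1+\Xi-\tfrac32v\big).
\]
Define
\[
\mathcal E=\frac{(\pi_1v')^2}{\pi_1\pi_2}+\Big(\frac32-\frac{q\pi_1}{\pi_2}\Big)v^2-2(1+\Xi)v .
\]
Both $\pi_1\pi_2$ and $\pi_1/\pi_2=A\bar u^3/(2J)$ increase. Hence, on $(0,z_1)$,
\[
\mathcal E'=\Big(\frac1{\pi_1\pi_2}\Big)'(\pi_1v')^2-q\Big(\frac{\pi_1}{\pi_2}\Big)'v^2-2\Xi'v\le0 .
\]
As $z\to0$ we have $\pi_1/\pi_2=O(z^2)$, $v\to\frac23$ and $zv'\to0$, the last because $w'-w/z\to0$. So $\mathcal E(0+)=-\frac23$. But $v(z_1)=0$ gives $\mathcal E(z_1)\ge0$, a contradiction.
\end{proof}

\subsection{Well-posedness of the linearized system}

\begin{proposition}\label{iso}
In each setting, $\cL:\mathbb X\to\mathbb F$ is an isomorphism, and $\|\cL^{-1}\|\le C$ uniformly in $\eps$.
\end{proposition}

\begin{proof}
Call an element of $\mathbb X$ \emph{potential} if $\bb=\D w$ and $L_1=0$. It is determined by $w=\sum w_n\chi_n$ and $\iota=\sum\iota_n\chi_n$. By \eqref{spec}, \eqref{trace} and \eqref{aw}, its squared norm is at most
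\begin{equation}\label{sum}
C\sum\langle\mu_n\rangle^{2s}\big(\|w_n\|_{2,k_n}^2+\langle k_n\rangle\iota_n^2\big).
\end{equation}
For such an element $L_1=L_3=L_4=0$. The $n$-th coefficient of $L_5$ is $(1+\tilde k_n^2)w_n(1)$, where $\tilde k_n=k_n$ in settings (I) and (II), and $\tilde k_n\simeq k_n$ in setting (III).

The operator $z\partial_z+\frac13$ has no nonzero bounded null function. So every element of the kernel of $\cL$ is potential, and has $w(1)=0$. It vanishes by Propositions \ref{flat} and \ref{radial}.

To solve $\cL U=F$, we remove the components of $F$ in turn. Each correction is bounded by $C\|F\|_{\mathbb F}$ and preserves the equations already solved. As $\cL$ is bounded, the remaining data stay bounded by $C\|F\|_{\mathbb F}$, and we keep the notation $F$ for them.

\textbf{Step 1: $F_3$ and $F_4$.} Take $\bp=0$, $\iota=\eta=0$, $\bb=F_4+\sum_{n\ge1}b_n\bv_n$ and $a=-\sum_{n\ge1}b_n\chi_n$. Then $L_4=F_4$. On each mode, $L_3=F_3$ reads
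\[
zb'+\tfrac13b+kzb=f_0+zf_1 .
\]
A solution is $b=3f_0e^{-\kk z}+\tilde b$, where
\[
\tilde b=\int_0^z(t/z)^{1/3}e^{-k(z-t)}\tilde f\,dt,\qquad
\tilde f=f_1+f_0\frac{1-e^{-\kk z}}z+3(\kk-k)f_0e^{-\kk z}.
\]
We have $\|\tilde f\|\le C[f]_k$. The inequalities of Hardy and Young give $\|\tilde b/z\|+k\|\tilde b\|\le3\|\tilde f\|$. The equation $\tilde b'=\tilde f-k\tilde b-\tilde b/(3z)$ then yields $\|b\|_{1,k}\le C[f]_k$. This bounds $a$ and $\bb$ in $\cY$.

\textbf{Step 2: $F_1$ and $F_5$.} Solve $L_1=F_1$ by changing $\bp$ alone. Then add the potential element with $\iota=0$ and
\[
w_n=\frac{(F_5)_n}{1+\tilde k_n^2}\,ze^{-k_n(1-z)} .
\]
It solves $L_5=F_5$, and $\|w_n\|_{2,k_n}\le C\langle k_n\rangle^{-1/2}|(F_5)_n|$.

\textbf{Step 3: $F_2$.} Add the potential element whose modes are given by Proposition \ref{flat} or \ref{radial}. It has $w(1)=0$, so it changes only $L_2$. It is bounded by \eqref{est} and \eqref{sum}.
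\end{proof}

\section{Nonlinear existence and stability}

We now prove Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

\textbf{Step 1: Existence and local uniqueness.} Define
\[
\mathcal T(U)=U-\cL^{-1}\cN(U).
\]
By Lemma \ref{approx} and Proposition \ref{iso}, there is $C_*\ge1$ such that
\[
\|\mathcal T(U_*)-U_*\|_{\mathbb X}\le C_*\sigma,\qquad \|D\mathcal T(U)\|\le C_*(\sigma+\|U-U_*\|_{\mathbb X}).
\]
Let $\delta_*=\min\{\delta_0,1/(4C_*)\}$ and $\sigma\le\delta_*/(2C_*)$. Then $\mathcal T$ maps the ball $\|U-U_*\|_{\mathbb X}\le\delta_*$ into itself, with Lipschitz constant at most $\frac12$. So $\cN$ has exactly one zero $U$ in this ball, and
\begin{equation}\label{small}
\|U-U_*\|_{\mathbb X}\le2C_*\sigma .
\end{equation}
Lemma \ref{equiv} now gives existence and local uniqueness in all three theorems.

By \eqref{small} and \eqref{mM}, the quantities $\hE$, $\mm$, $\bM$, $\theta$, $\Lambda$ and $\iota$ differ from their reference values by $O(\sigma)$, uniformly on $[0,1]\times\Sigma$. Also $|\Pi(y+d\xi)-y|\le C\sigma$. Inserting this in \eqref{ansatz} and \eqref{flow} gives \eqref{point} and the estimates of Theorem \ref{thm3}.

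\textbf{Step 2: The residual of the local planar flow.} Consider settings (I) and (II). At $U=0$ we have exactly $\mm=\nu$, $\theta=1$ and $\Phi(1)=\frac12$. Hence $\cN_1(0)=0$. As $\bT$ is $O(\eps)$ in every $C^m$ norm, $\cN_5(0)=O(\eps^2)$. Up to smooth terms of order $\eps^2$,
\begin{gather*}
\det(\bR,\bM_1,\bM_2)=\tfrac29\big(1+\eps(h_c+zh)\kappa\big),\qquad \Lambda=1+\eps h_c\kappa,\\
\det(\mm,\bS_1,\bM_2)+\det(\mm,\bM_1,\bS_2)=\tfrac23\eps h\kappa .
\end{gather*}
Therefore
\[
\cN(0)=\eps F+O(\eps^2)\ \text{ in }\mathbb F,\qquad F=\big(0,\ \tfrac89zh\kappa,\ F_3,\ F_4,\ 0\big),
\]
where $F_3=\PP F_3$ and $F_4=\QQ F_4$ are smooth on $[0,1]\times\Sigma$ and independent of $\eps$.

\textbf{Step 3: The curvature corrections.} Define a smooth element $U^1\in\mathbb X$, independent of $\eps$, as follows. Put $\bb^1=-\cH_{-2/3}F_3-F_4$ and $\bp^1=\cH_{-1/3}\bb^1$. Put
\begin{align*}
w^1&=\tfrac4{15}h\kappa\,z(1-z),&\iota^1&=\tfrac45h\kappa,&\eta^1&=0&&\text{in setting (I)},\\
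w^1&=\tfrac4{15}h\kappa\,(1-z^2),&\iota^1&=0,&\eta^1&=-\tfrac25h\kappa&&\text{in setting (II)},
\end{align*}
and let $a^1$ be given by \eqref{aw}. In both settings
\[
zw^1_{zz}+\tfrac23w^1_z-\tfrac29\iota^1=-\tfrac89zh\kappa,\qquad w^1(1)=0,\qquad (z\partial_z+\tfrac13)\PP\bb^1=-F_3 .
\]
The operators $\D$ and $\Div$ are $O(\eps)$ on fixed smooth functions. Thus \eqref{L} gives $\cL U^1=-F+O(\eps)$.

On the other hand, $\cN(U)=0$, Lemma \ref{approx} and \eqref{small} give $\cL U=-\cN(0)+O(\eps^2)$. By Proposition \ref{iso},
\[
\|U-\eps U^1\|_{\mathbb X}\le C\eps^2 .
\]
In setting (I), $j/j_{CL}(d)=1+\iota$, which gives \eqref{law1}. In setting (II), $\ell/d=1-\eta$ with $\eta\in H^{s+3/2}(\Sigma)$, which gives \eqref{law2}. The three theorems are proved. \qed

\end{document}
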